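# A Hard-Rod Model for the Inverse Logarithmic Compaction of Granular Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional pile of hard rods that slide within stacked planes and hop between them under gravity. The rods are slowed only by lack of room, and no mobility function is assumed. We prove that, in a wide window of times, the free fraction of every deep plane is of order $1/\log t$, with explicit constants. When hops are slow and need no extra room, the constant is exactly one. We also prove the inverse logarithmic law for the $N$-plane equation of Caglioti, Loreto, Herrmann and Nicodemi, uniformly in $N$, and confirm the crossover time that they anticipated.

---

A loose packing of grains becomes denser when it is shaken, but each further gain requires a larger rearrangement. The experiments of Knight et al. [1] are well fitted by

$$\rho(t)=\rho_\infty-\frac{\Delta\rho_\infty}{1+B\log(1+t/t_0)} .\tag{1}$$

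Caglioti, Loreto, Herrmann and Nicodemi [2] proposed that geometry alone produces this law, and fitted it to simulations of their *Tetris* model. To explain it they introduced a master equation for $N$ planes with mobility $e^{-\rho/(1-\rho)}$, whose relaxation they worked out for $N=2$. For general $N$ they expected the logarithmic regime to last until a time of order $x^{-M}$, where $x$ is the vibration amplitude and $M$ the height of the packed pile.

Later work has not settled the question. Longer simulations of the Tetris model are consistent with a small power of $t$ [3]. Parking and free-volume models [4–6] give $1/\log t$, but describe a single layer fed by a reservoir or a homogeneous medium. The equations of [7–9] include the height, but take the mobility as an input. The closest result is that of Arenzon, Levin and Sellitto [9], who found $1-\rho\propto1/\log(t/z)$ at height $z$ from a scaling ansatz. Exponentially slow mixing has been proved for a biased facilitated exclusion process [10]. We know of no proof of the inverse logarithmic law for a pile of hard particles with local, mass-conserving moves.

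Here we give such a proof for an off-lattice pile whose averaged rates reproduce the $N$-plane equation. We then prove the law for that equation itself. The two-shape lattice model of [2] is not covered by our theorems.

Consider planes $k=0,\dots,N-1$, with $k=0$ at the floor. Each plane is a circle of integer length $L$ carrying non-overlapping rods of unit length. Fix $p>q>0$ with $p+q=1$, and a clearance $a\ge0$. Put

$$x=q/p,\qquad \gamma=\log(1/x),\qquad b=1+2a .$$

The dynamics has three rules:

1. Each rod performs a standard Brownian motion in its plane, with hard-core reflection.
2. Each rod tries to hop one plane down at rate $\lambda p$ and one plane up at rate $\lambda q$, with a horizontal displacement uniform in $[-\frac12,\frac12]$. Hops out of the box are rejected.
3. A hop succeeds if the rod has free length at least $a$ on both sides, both where it leaves and where it lands.

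For $a=0$ the last rule is plain non-overlap. For $a>0$ it asks for some elbow room, as do the rotation rule of [2] and the Kob–Andersen rule [11].

Let $n_k$ be the number of rods in plane $k$ and $m_k=L-n_k$ its free length. We write

$$\rho_k=n_k/L,\qquad P_k=\frac{\rho_k}{1-\rho_k},\qquad M=\sum_k\rho_k .$$

Thus $P_k$ is the pressure of a hard-rod gas [12], and $M$ is conserved. Initially the planes have arbitrary densities $\rho_k\le\bar\rho<1$, and their rods are placed uniformly at random, independently in different planes.

Our main result is the following, where $u\ll v$ means $u/v\to0$.

**Theorem 1.** *Fix $x,a,\bar\rho,A$ and $0<\delta<b^{-2}$. Let $L\to\infty$ with $N\le L^A$, $L^{-A}\le\lambda\le1$ and $\log L\ll\log t\ll L$. Assume one of the following:*

*(A) $a>0$ and $\log t\gg L^{3/4}$;*

*(B) $\lambda\le L^{-10}$.*

*Observe the pile at a time drawn uniformly from $[0,t]$. With probability tending to one, all planes satisfy*

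$$\min\{b^{-2}\log t,\ \gamma(M-k)\}-\delta\log t\ \le\ P_k\ \le\ (b^{-1}+\delta)\log t .\tag{2}$$

*If also $M/\log t$ stays between two positive constants, then every plane with $\gamma(M-k)\le(b^{-2}-\delta)\log t$ satisfies*

$$P_k\le\gamma(M-k)_++\delta\log t .\tag{3}$$

Hence every plane with $\gamma(M-k)\ge\log t$ obeys

$$\frac{b-o(1)}{\log t}\ \le\ 1-\rho_k\ \le\ \frac{b^2+o(1)}{\log t}.\tag{4}$$

Case (A) includes $\lambda=1$, so it needs no separation between the time scales of sliding and hopping. Case (B) reaches down to all superpolynomial times and includes $a=0$, where $(1-\rho_k)\log t\to1$. For $a=0$ and $\log t$ comparable to $M$, the whole profile is determined:

$$P_k=\min\{\log t,\ \gamma(M-k)_+\}+o(\log t).$$

In that case the logarithmic regime ends at the floor when $t=x^{-M(1+o(1))}$.

Before the proof, let us collect some facts about one plane with $n$ rods and free length $m$. Subtract $i$ from the position of the $i$th rod. The new coordinates perform a reflected Brownian motion in the region $X_1\le\dots\le X_n\le X_1+m$. By the reflection principle, this is a free Brownian motion in $\mathbb R^n$ folded along the hyperplanes $X_i-X_j\in m\mathbb Z$. There are two consequences.

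First, the gaps between rods are the gaps between $n$ independent Brownian points on a circle of length $m$, as in [13]. We call this the *reduced circle*.

Second, the configuration of rods is unchanged if the free motion is translated by $m(e_i-e_j)$ or by $L(1,\dots,1)$, and hence by $nmL\,e_i$. It is therefore a function of $n$ independent Brownian motions on a circle of length $nmL\le L^3$. This function is a piecewise isometry and maps the uniform law to the uniform law. It follows, for large $L$, that:

- the uniform law satisfies the Poincaré inequality $\mathrm{Var}(h)\le L^6\langle|\nabla h|^2\rangle$;
- after sliding for a time $L^7$ or more, the law of the plane is at most twice the uniform law.

Let $Z_n$ be the volume of the unlabelled configurations of the plane. Let $G_s(n)$ be the probability, under the uniform law, that a given interval of length $s<m$ is empty. Direct integration gives

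$$Z_n=\frac{Lm^{n-1}}{n!},\qquad G_s(n)=\frac mL\Big(1-\frac sm\Big)^n,\qquad \frac{Z_{n+1}}{Z_n}=\frac{L\,G_1(n)}{n+1}.\tag{5}$$

The pile is reversible for the probability measure $\pi$ proportional to $x^{\sum_k kn_k}$ times volume, with the total number of rods fixed. The occupation vector $\mathbf n=(n_k)$ has weight $\pi(\mathbf n)\propto\prod_kx^{kn_k}Z_{n_k}$. Averaged over $\pi(\cdot|\mathbf n)$, the rate of hops from plane $j$ to an adjacent plane $i$ is

$$r_{j\to i}=\lambda p\;n_j\,(1-2a/m_j)^{n_j-1}\,G_b(n_i),\tag{6}$$

with $q$ in place of $p$ for upward hops.

From now on $\tau=\log t$, so that every fixed power of $L$ or $N$ is $e^{o(\tau)}$. Fix a small $\theta>0$ and set

$$P_+=(b^{-1}+\theta)\tau,\qquad P_-=(b^{-2}-\theta)\tau .$$

Let $n_*$ be the largest number of rods that gives a pressure at most $P_+$. Put $m_*=L-n_*$ and $P_*=n_*/m_*$. Then $m_*\sim L/P_*\to\infty$ and $P_*\sim P_+$. Constants $C$ depend only on fixed parameters.

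Let us first show that the pile cannot compact too fast. The difficulty is that the pile is far from equilibrium: the voids rising through a plane might help it to collect and expel its own free length.

**Lemma 1.** *With probability tending to one, no plane holds more than $n_*$ rods at any time in $[0,t]$.*

*Proof in case (A).* We use the exponential of a coarse-grained entropy, as in the large-deviation theory of independent diffusions [14]. We truncate the entropy so that hops leave it exactly unchanged.

Fix $0<\varepsilon<\min(a,1)/2$, $0<\eta<1/4$ and $0<\kappa<1$. Take a smooth even $\chi\ge0$, supported in $[-\varepsilon,\varepsilon]$, with integral one. Then $\chi'^2\le C\chi$. Let $\phi$ be the convex $C^2$ function that vanishes on $[0,\eta P_*]$ and has

$$\phi''(w)=(w-\eta P_*)_+/w^2 .$$

On the reduced circle of one plane define

$$w(y)=\sum_j\chi(y-X_j),\qquad H=\int\phi(w)\,dy,\qquad I=\int\phi''(w)\,w'^2\,dy .$$

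A hop creates or deletes a point at distance at least $a$ from all other points, and changes the length of the surrounding gap. The bump of that point overlaps no other bump, and its height is below $\eta P_*$. Thus **no hop changes $H$**.

Between hops the points are independent Brownian motions. Integration by parts gives

$$\partial_jH=\int\phi''(w)\,w'\,\chi(y-X_j)\,dy,\qquad 
\sum_j\partial_j^2H=-I+\int\phi''(w)\sum_j\chi'(y-X_j)^2\,dy .$$

Note that $w\phi''(w)\le\mathbf 1_{\{w>\eta P_*\}}$. Jensen's inequality therefore gives $\sum_j(\partial_jH)^2\le I$. While $n\le n_*$, the last integral is at most $C\,|\{w>\eta P_*\}|\le Cm_*/\eta$. So the drift of $e^{\kappa H}$ is at most

$$\tfrac\kappa2\,e^{\kappa H}\,[\,Cm_*-(1-\kappa)I\,],\tag{7}$$

which can be positive only if $I=O(m_*)$.

Put $H_*=m_*\phi(P_*)$. We claim that

$$n\le n_*\ \text{ and }\ I=O(m_*)\quad\Longrightarrow\quad H\le H_*+o(P_*).\tag{8}$$

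If $w\le P_*$ everywhere, then $H\le n\phi(P_*)/P_*\le H_*$, because $\phi(w)/w$ is nondecreasing.

Otherwise $w=P_*$ at some point, since the mean $n/m$ of $w$ is at most $P_*$. The component of $\{w\ge P_*/2\}$ containing that point has length at most $2m_*$, and on it $\phi''(w)\ge1/(2w)$. By the Cauchy–Schwarz inequality, on this component

$$|\sqrt w-\sqrt{P_*}|\le\sqrt{m_*I}=O(m_*).$$

Assumption (A) says that $m_*^3=o(P_*)$. Hence $w=P_*+O(m_*\sqrt{P_*})=P_*(1+o(1))$ on the component. The component must then be the whole circle, and $m\le2m_*$. Expanding $\phi$ about the mean of $w$ gives

$$H\le m\phi(n/m)+O(m_*^3)\le H_*+o(P_*),$$

which proves (8).

Let $\sigma$ be the first time at which the plane has $n_*$ rods and a gap of length at least $b$. Up to that time it has at most $n_*$ rods. At time $\sigma$ the function $w$ vanishes on an arc of length $s=b-2\varepsilon$. Jensen's inequality and the convexity of $y\mapsto y\phi(n_*/y)$ give

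$$H\ge(m_*-s)\,\phi\Big(\frac{n_*}{m_*-s}\Big)\ge H_*+s\,[P_*\phi'(P_*)-\phi(P_*)]=H_*+sP_*(1-\eta+\eta\log\eta).$$

Initially the number of points in an arc of unit length is binomial with bounded mean. A Chernoff bound and a union over arcs show that $H=0$ in all planes at time zero, with probability tending to one. On that event, (7), (8) and optional stopping give

$$\mathrm{Prob}(\sigma\le t)\le(1+Cm_*t)\,\exp\{-\kappa sP_*(1-\eta+\eta\log\eta)+o(P_*)\}.$$

Now $bP_*\sim(1+b\theta)\tau$. Taking $\kappa$ close to one and $\varepsilon,\eta$ small makes the right side at most $t^{-\theta/2}$. A union over the $N$ planes completes the proof. ∎

This argument never used the rates of the hops. It applies to any protocol in which hops obey rule 3, including taps separated by instantaneous cooling.

*Proof in case (B).* Generate the hops with a Poisson clock for each ordered pair of adjacent planes, of rate $\lambda Lp$ downwards and $\lambda Lq$ upwards. At a ring, each rod of the source plane is selected with probability $1/L$, and none with the remaining probability.

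Fix a plane. The clocks involving it ring at total rate at most $2\lambda L$. Condition on these times and group them into *bursts*, starting a new burst after each pause longer than $L^7$. We follow the law of the plane on the event that it has never exceeded $n_*$ rods.

By (5), $Z_n$ is log-concave, and $Z_{n_*}\le L(e/P_*)^{n_*}<1=Z_0$. Hence $Z_n\ge Z_{n_*}$ for all $n\le n_*$. Just before the first ring of a burst, the plane has either slid for a time $L^7$ or is still in its initial law. Its density with respect to volume is then at most $2/Z_{n_*}$.

Sliding preserves a bound on the density. At a ring the plane is unchanged, loses a rod, or gains a rod at a position whose conditional density is at most one. Each of the last two cases contributes at most $L$ times the previous bound, so a ring multiplies the bound by at most $3L$. The probability that the $j$th ring of a burst first raises the occupation to $n_*+1$ is thus at most

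$$2(3L)^{j-1}\,L\,G_b(n_*)\le2L(3L)^{j-1}e^{-bP_*}.$$

The expected number of rings in $[0,t]$ that are $j$th in their burst is at most $2\lambda Lt\,(2\lambda L^8)^{j-1}$. Since $6\lambda L^9\le6/L$, the sum over $j$ converges. Summing also over planes gives $e^{o(\tau)}\,t\,e^{-bP_*}\le t^{-\theta+o(1)}$. ∎

Let us now show that the pile does compact. Define the chemical potential

$$\mu_k=P_k+\gamma k .$$

Call a pair of distinct planes $(i,j)$ *open* if:

- plane $j$ is non-empty and $\mu_j\ge\mu_i+\theta\tau$;
- $\mu_i-\gamma\min(i,j)\le P_-$;
- $P_l\le P_-$ for every plane $l$ strictly between $i$ and $j$.

For such a pair, moving a rod from $j$ to $i$ is strongly favoured and the barrier is low enough to be crossed.

**Lemma 2.** *At a time drawn uniformly from $[0,t]$, with probability tending to one, there is no open pair.*

*Proof.* We combine the entropy method [15] with a path argument [16]. Let $Q(d\omega,d\omega')$ be the stationary flux of hops between configurations. The Dirichlet form of the pile is

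$$\mathcal E(h)=\tfrac12\int|\nabla h|^2\,d\pi+\tfrac12\int(h(\omega')-h(\omega))^2\,dQ .$$

Let $F_s$ be the density of the law at time $s$ with respect to $\pi$. The initial relative entropy is $-\log\pi(\mathbf n(0))\le CN^2L$. Indeed, there are at most $L^N$ occupation vectors, $Z_n\le e^L$ always, and $Z_n\ge(1-\bar\rho)^L$ for $n\le\bar\rho L$.

Relative entropy decreases at rate at least $4\mathcal E(\sqrt{F_s})$, and $F\mapsto\mathcal E(\sqrt F)$ is convex. Thus $h=(t^{-1}\int_0^tF_s\,ds)^{1/2}$ satisfies $\mathcal E(h)\le t^{-1+o(1)}$.

Let $\bar h(\mathbf n)$ be the mean of $h$ under $\pi(\cdot|\mathbf n)$. This is a product of uniform laws, so the Poincaré inequality gives

$$\int(h-\bar h)^2\,d\pi\le t^{-1+o(1)}.\tag{9}$$

For vectors $\mathbf n,\mathbf n'$ that differ by one hop, let $c(\mathbf n,\mathbf n')$ be $\pi(\mathbf n)$ times the rate (6). This is the mass that $Q$ gives to such hops. Write

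$$\bar h(\mathbf n')-\bar h(\mathbf n)=[\bar h(\mathbf n')-h(\omega')]+[h(\omega')-h(\omega)]+[h(\omega)-\bar h(\mathbf n)],$$

square, and integrate against $Q$. Both marginals of $Q$ are at most $NL\,\pi$, so

$$\sum_{\mathbf n,\mathbf n'}c(\mathbf n,\mathbf n')\,(\bar h(\mathbf n')-\bar h(\mathbf n))^2\le t^{-1+o(1)}.\tag{10}$$

Let $\mathcal B$ be the set of vectors that have an open pair and all pressures at most $P_+$. By Lemma 1 and (9), it is enough to prove that $\sum_{\mathcal B}\pi(\mathbf n)\bar h(\mathbf n)^2\to0$.

At pressures of order $\tau$ or less, the free lengths tend to infinity, and adding or removing a rod changes a pressure by $o(\tau)$. By (5) and (6), uniformly in this range:

- moving a rod from $j$ to $i$ multiplies $\pi$ by $e^{\mu_j-\mu_i+o(\tau)}$;
- a hop from a non-empty plane $j$ to an adjacent plane $i$ has rate $e^{-bP_i-2aP_j+o(\tau)}$.

For each $\mathbf n\in\mathcal B$ choose an open pair $(i,j)$. List in order $i=l_0$ and the non-empty planes $l_1,l_2,\dots$ from $i$ up to and including $j$. Carry one rod from $l_1$ to $l_0$, then one from $l_2$ to $l_1$, and so on, passing through any empty planes in between. This path has at most $N$ steps. Its endpoint $\mathbf n^\dagger$ is $\mathbf n$ with one rod moved from $j$ to $i$, so

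$$\pi(\mathbf n)\le t^{-\theta+o(1)}\,\pi(\mathbf n^\dagger).$$

Consider the stage that carries a rod from $l'$ to $l$. All pressures below refer to $\mathbf n$. Every vector on the path differs from $\mathbf n$ in at most four planes, so the errors $o(\tau)$ do not accumulate, and we omit them.

At the start of the stage, the weight relative to $\pi(\mathbf n)$ has logarithm $\mu_l-\mu_i$. The first step of the stage therefore has

$$\log\frac{c}{\pi(\mathbf n)}\ge\mu_l-\mu_i-bP_l-2aP_{l'}=\gamma l-\mu_i-2a(P_l+P_{l'}).$$

A later step starts with the rod in a previously empty plane $e$ between $l$ and $l'$. It has

$$\log\frac{c}{\pi(\mathbf n)}\ge\mu_l-\mu_i+\mu_{l'}-\gamma e-bP_l\ge\gamma\min(l,l')-\mu_i-2aP_l .$$

Since the pair is open, $P_l\le P_-$ and $\mu_i-\gamma\min(l,l')\le P_-$. Also $P_{l'}\le P_+$. Both expressions are thus at least

$$-bP_--2aP_+=-(1-\theta)\tau .$$

So $\pi(\mathbf n)\le t^{1-\theta+o(1)}c$ on every step of the path.

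A given endpoint arises from at most $N^2$ vectors $\mathbf n$, because $i,j$ determine the preimage. A given step is used by at most $N^5$, because $i,j,l,l',e$ determine it. We use

$$\bar h(\mathbf n)^2\le2\bar h(\mathbf n^\dagger)^2+2N\sum_{\rm steps}(\Delta\bar h)^2,$$

together with $\sum\pi\bar h^2\le1$ and (10). The result is

$$\sum_{\mathcal B}\pi(\mathbf n)\bar h(\mathbf n)^2\le2N^2t^{-\theta+o(1)}+2N^6\,t^{1-\theta+o(1)}\,t^{-1+o(1)}\to0 .\qquad∎$$

*Proof of Theorem 1.* Take $\theta$ small compared with $\delta$, with $b^{-2}-\delta$ and with the other fixed parameters. Lemma 1 gives the upper bound in (2). By Lemma 2 we may assume that there is no open pair.

Suppose that $P_k<\min\{P_-,\gamma(M-k)\}-2\theta\tau$. The highest non-empty plane has index at least $M-1$, so its chemical potential exceeds $\mu_k+\theta\tau$. Let $j$ be the lowest non-empty plane above $k$ with $\mu_j\ge\mu_k+\theta\tau$. Every plane in between is empty or has pressure below $P_k+\theta\tau\le P_-$. Thus $(k,j)$ is open, a contradiction. This proves the lower bound in (2).

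To prove (3), let $M$ be comparable to $\tau$. By the bound just proved, planes with $\gamma(M-l)\ge3\theta\tau$ have $P_l\ge\theta\tau$, so their free fractions add up to $O(1)$. The box contains all planes $l\le M+\theta\tau/\gamma$, since $M\le\bar\rho N$ and $\theta$ is small. The free fractions of these planes add up to at least $\theta\tau/\gamma-1$. Hence some plane $i$ with $-3\theta\tau\le\gamma(i-M)\le\theta\tau$ has $1-\rho_i\ge1/5$. For this plane

$$\mu_i\le\gamma M+\theta\tau+4 .$$

Suppose that a non-empty plane $j$ in the range of (3) has $\mu_j\ge\mu_i+\theta\tau$, and take one closest to $i$. The planes in between are in the same range. Their pressures, and also $\mu_i-\gamma\min(i,j)$, are at most

$$\mu_i+\theta\tau-\gamma\min(i,j)\le(b^{-2}-\delta+3\theta)\tau\le P_- .$$

So $(i,j)$ is open, again a contradiction. Every non-empty plane in the range therefore has $P_j\le\gamma(M-j)+3\theta\tau$, and empty planes satisfy (3) trivially. ∎

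Let us now turn to the mean-field description. Put $a=0$ and $\lambda=1$, and let $L\to\infty$ at fixed densities. The rates (6), per unit length, become those of the $N$-plane equation of [2] with $D_0=1$:

$$\dot\rho_k=J_k-J_{k-1},\qquad J_k=p\,\rho_{k+1}\,g(\rho_k)-q\,\rho_k\,g(\rho_{k+1}).\tag{11}$$

Here $g(\rho)=(1-\rho)e^{-\rho/(1-\rho)}$ and $J_{-1}=J_{N-1}=0$. For this equation we can treat short times as well, and determine how the time scale depends on the height.

**Theorem 2.** *Fix $x,\bar\rho,\delta\in(0,1)$, and start (11) from $\rho_k=\bar\rho$ in all planes, so that $M=N\bar\rho$. Put*

$$\Lambda=\min\Big\{\log\frac t{k+1},\ \gamma(M-k)\Big\}.$$

*There is a constant $C=C(x,\bar\rho,\delta)$ such that, for all $N$, all $k\le(1-\delta)M$ and all $t$ with $\Lambda\ge2$,*

$$|P_k(t)-\Lambda|\le C\log\Lambda .\tag{12}$$

In the language of (1), the asymptotic constants are $\rho_\infty=1$ and $\Delta\rho_\infty/B=1$, whatever the vibration amplitude. Plane $k$ follows the law with time scale $k+1$ until $t$ reaches $x^{-(M-k)}$, up to powers of $M$. At the floor this is the crossover anticipated in [2].

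*Proof.* The current $J_k$ decreases with $\rho_k$ and increases with $\rho_{k+1}$. The system is therefore cooperative, and ordered data give ordered solutions [17]. We need two further properties.

First, $J_k\ge0$ at all times. This holds initially, and $\dot J_k=\alpha_k(J_{k+1}-J_k)+\alpha_k'(J_{k-1}-J_k)$ with $\alpha_k,\alpha'_k\ge0$.

Second, $\rho_k\ge\rho_{k+1}$ at all times. Indeed, if the profile is ordered and $\rho_k=\rho_{k+1}$, then $J_{k\pm1}\le J_k$, so that $\dot\rho_k\ge0\ge\dot\rho_{k+1}$.

With $f_k=e^{-P_k}/P_k$, the current can be written as

$$J_k=p\,\rho_k\rho_{k+1}\,(f_k-xf_{k+1}).\tag{13}$$

*Lower bound.* We may assume that $\Lambda$ is large, since $P_k\ge0$. Take an integer $K$ with $k<K<M$, and put $\underline\rho=(M-K)/N$. Mass conservation and the ordering of the profile give $\rho_K(t)\ge\underline\rho$.

Let $\tilde\rho$ solve (11) on planes $0,\dots,K-1$, with initial value $\underline\rho$ and with $\tilde\rho_K\equiv\underline\rho$. By comparison $\rho\ge\tilde\rho$. Moreover $\tilde\rho$ is nondecreasing in time, because its initial derivatives are nonnegative. Hence

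$$\tilde J_j=\sum_{i\le j}\dot{\tilde\rho}_i\ge0,\qquad\int_0^t\tilde J_j\,ds\le j+1 .$$

By (13), $\tilde f_j\le x\tilde f_{j+1}+\tilde J_j/(p\underline\rho^2)$. Iterate this from $k$ to $K$ and average over $[0,t]$. Since $\tilde f_k$ is nonincreasing in time and $\tilde f_K\le1/\underline\rho$, we obtain

$$f_k(t)\le\frac{k+1}{p(1-x)^2\,\underline\rho^2\,t}+\frac{x^{K-k}}{\underline\rho}.$$

If $\Lambda\le\gamma\delta M/2$, choose $K=\lfloor(1-\delta/4)M\rfloor$. Then $\underline\rho\ge\delta\bar\rho/4$ and $\gamma(K-k)\ge\Lambda$. Otherwise choose $K=\lfloor M\rfloor-1$. Then $\underline\rho\ge1/N\ge1/(C\Lambda)$ and $\gamma(K-k)\ge\Lambda-2\gamma$. In both cases $P_k+\log P_k\ge\Lambda-C\log\Lambda$, which gives the lower bound in (12).

*Upper bound when $\Lambda=\log(t/(k+1))$.* Put $v_j=1-\rho_j$ and write $J_j=J(v_j,v_{j+1})$. Let $0<\xi\le\min(1-\bar\rho,\frac12)$. On $[0,\xi]^2$ we have

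$$0\le\partial_1J\le\beta:=2e\,\xi^{-1}e^{-1/\xi},$$

and also $J(v,v)\le\beta v$. The function $J$ decreases in its second argument, and $v_{j+1}\ge v_j$. So whenever $v_j\le\xi$,

$$\dot v_j\ge-\beta\,(v_j-v_{j-1}),\qquad v_{-1}:=0 .$$

At the top plane this holds because $\dot v_{N-1}\ge0$. The truncated variables $y_j=\min(v_j,\xi)$ satisfy the same inequality for almost all times. Summing over $j\le k$ gives $\frac d{dt}\sum_{j\le k}y_j\ge-\beta\xi$. As $y_k$ is the largest term,

$$v_k(t)\ge\xi\Big(1-\frac{\beta t}{k+1}\Big).$$

Choose $1/\xi=\Lambda+2\log\Lambda+C_0$, with $C_0$ a large constant. Then $\beta t/(k+1)\le\xi$, and so $1+P_k=1/v_k\le1/\xi+2$.

*Upper bound when $\Lambda=\gamma(M-k)$.* From $J_j\ge0$ and (13) we get $\log(f_{j+1}/f_j)\le\gamma$. Since $dP=-\rho\,d\log f$, this implies $P_j-P_{j+1}\le\gamma\rho_j$. Sum over $j\ge k$, and use $\rho_{N-1}\le\bar\rho$ and $\sum_{j<k}\rho_j\ge k\rho_k$:

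$$P_k\le\frac{\bar\rho}{1-\bar\rho}+\gamma(M-k)+\frac{\gamma k}{1+P_k}.$$

Here $\Lambda\ge\gamma\delta M$, so the lower bound already proved shows that the last term is bounded. ∎

We have shown that excluded volume and gravity suffice to produce inverse logarithmic compaction in a two-dimensional pile with local, conservative moves. This is the mechanism that [2] supported by simulation and by a two-plane calculation. We have also established the law, its constant and its crossover time for the $N$-plane equation with any number of planes.

Three questions remain open. For hop rates of order one, our proof needs $a>0$ and $\log t\gg L^{3/4}$. For $a>0$ it confines the constant in (4) to the interval $[b,b^2]$ without determining it. Finally, our matching bounds concern continuous shaking of off-lattice rods, and they do not decide between a logarithm and a power law for the tapped Tetris lattice model.

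**References**

[1] J. B. Knight, C. G. Fandrich, C. N. Lau, H. M. Jaeger and S. R. Nagel, Phys. Rev. E **51**, 3957 (1995).

[2] E. Caglioti, V. Loreto, H. J. Herrmann and M. Nicodemi, Phys. Rev. Lett. **79**, 1575 (1997).

[3] A. Baldassarri, S. Krishnamurthy, V. Loreto and S. Roux, "Coarsening and slow dynamics in granular compaction", cond-mat/0110026.

[4] V. Privman and M. Barma, "Random sequential adsorption on a line: mean-field theory of diffusional relaxation", cond-mat/9207004.

[5] P. L. Krapivsky and E. Ben-Naim, J. Chem. Phys. **100**, 6778 (1994); E. Ben-Naim et al., Physica D **123**, 380 (1998).

[6] T. Boutreux and P. G. de Gennes, Physica A **244**, 59 (1997).

[7] G. Peng and T. Ohta, "Logarithmic density relaxation in compaction of granular materials", cond-mat/9707237.

[8] E. Caglioti and V. Loreto, "Entropy for relaxation dynamics in granular media", cond-mat/9910077.

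[9] Y. Levin, J. J. Arenzon and M. Sellitto, Europhys. Lett. **55**, 767 (2001); J. J. Arenzon, Y. Levin and M. Sellitto, "Slow dynamics under gravity: a nonlinear diffusion model", cond-mat/0301454.

[10] J. Ayre and P. Chleboun, "Mixing times for the facilitated exclusion process", arXiv:2402.18999.

[11] W. Kob and H. C. Andersen, Phys. Rev. E **48**, 4364 (1993).

[12] L. Tonks, Phys. Rev. **50**, 955 (1936).

[13] T. E. Harris, J. Appl. Probab. **2**, 323 (1965).

[14] D. A. Dawson and J. Gärtner, Stochastics **20**, 247 (1987).

[15] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[16] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[17] H. L. Smith, *Monotone Dynamical Systems* (American Mathematical Society, 1995), Chap. 3.
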